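# Stable solitons and blow-up solutions of the generalized long-wave short-wave resonance interaction system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized long-wave short-wave resonance interaction system with real coupling constants α ≠ 0 and β. Kirane, Stalin and Lakshmanan obtained its $N$-soliton solutions for α = 1. We give the $N$-bright solitons for every α ≠ 0 and show that the sign of α decides their nonlinear stability. For α < 0, all smooth Sobolev data generate global solutions with bounded norms. Every nonresonant $N$-bright soliton is then nonsingular and orbitally stable in each $H^m$, $m\ge0$, with a linear bound. For α > 0, we exhibit a Schwartz solution that blows up in finite time, and we prove that data leading to blow-up are dense in every Sobolev space. An arbitrarily small perturbation therefore makes any bright soliton blow up. The same holds, in uniform norms, for dark solitons and breathers with bounded derivatives.

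## 1 Introduction

A packet of short waves exchanges energy efficiently with a long wave when its group velocity matches the phase velocity of that wave. This long-wave short-wave resonance interaction (LSRI) occurs in fluids, plasmas and optical media [1, 2]. We consider the integrable generalized LSRI system of [4],

$$
iS_t+S_{xx}+(i\alpha L_x+\alpha^2L^2-\beta L-2\alpha|S|^2)S=0,\qquad L_t-2(|S|^2)_x=0. \tag{1}
$$

Here $S$ is the complex short wave and $L$ is the real long wave. For α = 0, Eq. (1) is the Yajima–Oikawa system [2]. For β = 0 and α = ±1, it gives the two forms of Newell's system [3].

Kirane, Stalin and Lakshmanan [5] set α = 1, derived $N$-bright solitons, $N$-dark solitons and breathers, and analysed two-soliton collisions. This extended the results of [6] for β = 0. Further exact solutions are given in [7, 8], conservation laws in [7], and the linear stability spectra of plane waves in [4]. Darboux and dressing constructions for Newell-type systems appear in [9–11]. Recently, Wang and Yang [12] obtained long-time asymptotics for Newell's system, assuming that there are no solitons and that the reflection coefficients satisfy a positivity condition.

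To our knowledge, it has remained open whether the solitons of (1) survive perturbation and whether general data give global solutions. We answer both questions for every α ≠ 0 and every β. Scaling normalizes $|\alpha|$, but the two signs behave in opposite ways.

- For α < 0, smooth Sobolev solutions are global (Theorem 1), and the $N$-bright solitons, including bound states, are orbitally stable (Theorem 2).
- For α > 0, the case treated in [5], every smooth Sobolev datum is a limit of data that blow up in finite time (Theorem 3).

Our tool is a binary Darboux transformation of the standard kind [9, 13]. The scheme of removing solitons, evolving the remainder and restoring them comes from work on the NLS equation by Mizumachi and Pelinovsky [14], Contreras and Pelinovsky [15], and Koch and Tataru [16]. The observation specific to (1) is that the transformation is smooth on all of $\mathbb{CP}^2$ when α < 0. When α > 0 it has a singular set, which can be reached from any background. That construction is motivated by the explosive three-wave interaction [18].

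In Sect. 2 we derive the bright solitons. Sections 3 and 4 treat α < 0, and Sects. 5 and 6 treat α > 0. Section 7 concludes. The algebraic verifications and the local existence theory are in Appendices A and B.

We write $q=(S,L)$, $\|\cdot\|_m$ for the $H^m(\mathbb R)$ norm, and $H^\infty=\bigcap_m H^m$. An *$H^\infty$-solution* is a smooth solution whose $H^m$ norms are all bounded on compact time intervals. By Appendix B, each $q_0\in H^\infty$ has a unique maximal $H^\infty$-solution, and $\|q(t)\|_3\to\infty$ at any finite endpoint of its lifespan.

## 2 Bright soliton solutions

### 2.1 Darboux transformation

Put $\nu=\beta/(2\alpha)$, $w=\alpha L-\nu$, $R=S_x+iwS$ and $z=k^2+\nu^2$. For $y=(\phi,\psi,\chi)^T$ we use the Lax pair

$$
y_x=Uy,\qquad y_t=Vy, \tag{2}
$$

$$
U=\begin{pmatrix}-iw&1&0\\ z&iw&2\alpha S\\0&\bar S&0\end{pmatrix},\qquad
V=i\begin{pmatrix}k^2-2\alpha|S|^2&0&2\alpha S\\0&k^2&2\alpha R\\ z\bar S&-\bar R&2\alpha|S|^2\end{pmatrix}.
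$$

Let $E_1,E_2$ be the left sides of (1). The entries 11, 22, 23 and 32 of $U_t-V_x+[U,V]$ are $-i\alpha E_2$, $i\alpha E_2$, $-2i\alpha E_1$ and $i\bar E_1$, and the others vanish. Thus (2) is compatible exactly when (1) holds.

For solutions $\tilde y,y$ with parameters $\tilde z,z$, define

$$
B(\tilde y,y)=\tilde\psi\bar\psi-2\alpha\tilde\chi\bar\chi-\bar z\tilde\phi\bar\phi,\qquad \Omega(\tilde y,y)=\frac{B(\tilde y,y)}{\tilde z-\bar z}.
$$

Differentiation using (2) gives

$$
B_x=(\tilde z-\bar z)\tilde\phi\bar\psi,\qquad B_t=i(\tilde z-\bar z)\big[B+2\alpha(\tilde\chi-\bar S\tilde\phi)\bar\chi\big]. \tag{3}
$$

For $z\notin\mathbb R$ set $\Delta(y)=B(y,y)$, $f=\Omega(y,y)$ and

$$
F(z,y)=\Big(-\frac{\phi\bar\chi}{f},\ \frac2\alpha\operatorname{Im}\frac{\phi\bar\psi}{f}\Big). \tag{4}
$$

**Lemma 1.** *The following hold wherever $f\neq0$.*

*(a) The function $q'=q+F(z,y)$ solves (1). With $h=\Omega(\tilde y,y)/f$ and $\bar g=\Omega(y,\tilde y)/f$, the vector*

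$$
G(\tilde z;z,y)\tilde y=(\tilde\phi-h\phi,\ \tilde\psi-g\psi,\ \tilde\chi-g\chi)^T
$$

*solves (2) for $q'$ at $\tilde z$. The matrix $G$ is invertible for $\tilde z\ne z,\bar z$.*

*(b) $\Omega(Gy_1,Gy_2)=\Omega(y_1,y_2)-\Omega(y_1,y)\Omega(y,y_2)/f$.*

*(c) The vector $y^\flat=(\phi/f,-\psi/\bar f,-\chi/\bar f)^T$ solves (2) for $q'$ at $\bar z$, and $q'+F(\bar z,y^\flat)=q$.*

*The corresponding statements hold at fixed time for the $x$-equation alone.*

The proof is in Appendix A. Both $F$ and $G$ depend on $y$ only through its class $[y]\in\mathbb{CP}^2$. Since $\operatorname{Im}\Delta=|\phi|^2\operatorname{Im}z$,

$$
f=0\iff \phi=0\ \text{ and }\ |\psi|^2=2\alpha|\chi|^2. \tag{5}
$$

For α < 0 this forces $y=0$, so $F$ and $G$ are smooth on the compact space $\mathbb{CP}^2$.

### 2.2 One-soliton and $N$-soliton solutions

For $q=0$, Eq. (2) has the solutions $e^{\pm kx+ik^2t}e_\pm(k)$ and $e_0$, where

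$$
e_\pm(k)=(1,\pm k-i\nu,0)^T,\qquad e_0=(0,0,1)^T.
$$

Let $\eta_j=k_jx+ik_j^2t$ and $y_j=c_je^{\eta_j}e_+(k_j)+e_0$, with $c_j\ne0$. One transformation gives

$$
S=\frac{\gamma e^{\eta_1}}{1+Ae^{\eta_1+\bar\eta_1}},\qquad A=\frac{|\gamma|^2(i\beta+2\alpha\bar k_1)}{(k_1+\bar k_1)^2(k_1-\bar k_1)},\qquad \gamma=\frac{c_1(k_1^2-\bar k_1^2)}{2\alpha}.
$$

At α = 1 this is the fundamental soliton of [5].

Call $\mathbf k=(k_1,\dots,k_N)$ *nonresonant* if all $\operatorname{Re}k_j>0$ and the $2N$ numbers $k_j,\bar k_j$ are distinct. Equal velocities $2\operatorname{Im}k_j$ are allowed. By Lemma 1(a, b), successive transformations with $y_1,\dots,y_N$ perform Gaussian elimination on the matrix $(\Omega(y_i,y_j))$, bordered by the column $(\phi_i)$, the row $(\bar\chi_j)$ and the corner entry $S$. The result is

$$
S=-\sum_{i,j}(\Omega^{-1})_{ij}\,c_je^{\eta_j},\qquad L=\frac i\alpha\,\partial_x\log\frac{\overline{\det\Omega}}{\det\Omega}, \tag{6}
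$$

$$
\Omega_{ij}=\frac{c_i\bar c_j(\bar k_j+i\nu)}{k_i+\bar k_j}e^{\eta_i+\bar\eta_j}-\frac{2\alpha}{k_i^2-\bar k_j^2}.
$$

Dividing out the constant Cauchy matrix and rescaling the $c_j$ gives the Gram form of the bright solitons of [5]. For α < 0, no pivot vanishes, by (5) and the invertibility of $G$. Hence (6) is then nonsingular for all $N$.

We denote by $\mathcal M_{\mathbf k}$ the set of profiles (6) at $t=0$, as $c$ ranges over $(\mathbb C\setminus\{0\})^N$. Its elements differ only in the positions and phases of the solitons.

### 2.3 Estimates for the transformation

In this subsection $k$ varies in a small closed disc on which $\operatorname{Re}k>0$ and $\operatorname{Im}k\neq0$. Put $P=(e_+,e_0,e_-)$ and $y=Pu$. Then $u_x=(D+E)u$, where $D=\operatorname{diag}(k,0,-k)$ and $E$ is real-linear in $q$. We need a quantitative form of the Hartman–Wintner theorem [17].

**Lemma 2.** *For any matrix function $E$ that is small in $L^2$, there are an off-diagonal $W$ and a diagonal $d$ such that $u=(I+W)v$ turns $u_x=(D+E)u$ into $v_x=(D+d)v$. They are holomorphic in $(k,E)$ and satisfy $\|W\|_1\le C\|E\|_0$ and $|d|\le C|E|$.*

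*Proof.* The conditions are $d=\operatorname{diag}(E+EW)$ and $W_x-[D,W]=E+EW-d-Wd$. The entries of $D$ have distinct real parts, so $\partial_x-[D,\cdot]$ is an isomorphism $H^1\to L^2$ on off-diagonal matrices. Since $H^1\subset L^\infty$, the implicit function theorem applies. ∎

For $q\in L^2$, apply the lemma to $E\mathbf 1_{|x|>X}$ with $X$ large, and note that $|\int_0^x d|\le\|d\|_0|x|^{1/2}$. It follows that every solution $y\ne0$ has exponents

$$
\kappa_\pm(y)=\lim_{x\to\pm\infty}x^{-1}\log|y|\in\{\operatorname{Re}k,\,0,\,-\operatorname{Re}k\}.
$$

At each end, one component of $v$ dominates exponentially. Hence the distance $\delta(x)$ from $[u(x)]$ to the three coordinate points of $\mathbb{CP}^2$ belongs to $L^2$.

**Lemma 3.** *(a) Let $q$ be an $H^\infty$-solution. Suppose that $|\Delta(y)|/|y|^2$ has a positive lower bound on $\mathbb R\times I$ for each compact time interval $I$. Then $q+F(z,y)$ is an $H^\infty$-solution, and $\kappa_\pm(y)$ do not depend on $t$.*

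*(b) Let α < 0, and let $y,\hat y$ solve the $x$-equations for $(q,k)$ and $(\hat q,\hat k)$, with $q,\hat q$ in a bounded subset of $H^m$. Then*

$$
\|F(z,y)-F(\hat z,\hat y)\|_m\le C\big(\|q-\hat q\|_m+\|\operatorname{dist}([u],[\hat u])\|_0+|k-\hat k|(1+\|\delta\|_0)\big).
$$

*Proof.* The function $F$ vanishes at the coordinate points. Indeed, $\phi=0$ at $e_0$, while $\chi=0$ and $\phi\bar\psi/f=\pm2\operatorname{Re}k$ at $e_\pm$. The vector field induced by $D$ on $\mathbb{CP}^2$ also vanishes at these points. By induction,

$$
\partial_x^nF=F_n(k,[u])+\sum_i F_{n,i}(k,[u])\,M_{n,i}.
$$

Here the coefficients are smooth where $f\ne0$, and $F_n$ vanishes at the coordinate points. The $M_{n,i}$ are nonconstant monomials in $q,\bar q$ and their derivatives of order less than $n$. For $n\le m$ these factors lie in $L^2\cap L^\infty$. Also $|F_n|+|\nabla_kF_n|\le C\delta$. This proves (b).

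For (a), the matrix $V$ is bounded, so the exponents are constant. Moreover, $P^{-1}VP=\operatorname{diag}(ik^2,0,ik^2)+O(|S|+|S_x|)$, whence $|\delta_t|\le C(\delta+|S|+|S_x|)$. Gronwall's inequality bounds $\|\delta\|_0$ locally in time. The displayed formula then bounds every $\|F\|_m$. ∎

## 3 Global existence for α < 0

**Theorem 1.** *Let α < 0. For every $q_0\in H^\infty$ the solution exists for all $t\in\mathbb R$. For each integer $m\ge0$,*

$$
\sup_t\|q(t)\|_m\le C_m\|q_0\|_m,
$$

*where $C_m$ depends only on $m,\alpha,\beta$ and an upper bound for $\|q_0\|_0$.*

### 3.1 Formal eigenfunctions

This subsection is valid for both signs of α. We construct formal Laurent series $Y_j,\mu_j$ in $1/k$, for $j=\pm1,0$, that satisfy $Y_{j,x}+\mu_jY_j=UY_j$. Their coefficients are polynomials in $q,\bar q$ and their $x$-derivatives.

Take $\mu_+=k+\rho$ and $Y_+=(1,k+\rho+iw,\tau)^T$. The equations become

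$$
\begin{aligned}
\rho_x+2k\rho+\rho^2&=2\alpha S\tau-i\alpha L_x-\alpha^2L^2+\beta L,\\
\tau_x+(k+\rho)\tau&=\bar S(k+\rho+iw).
\end{aligned} \tag{7}
$$

They determine $\rho=\sum_{n\ge1}\rho_nk^{-n}$ and $\tau=\bar S+O(k^{-1})$ recursively. Put $Y_-(k)=Y_+(-k)$.

Finally, take $Y_0=(\phi,\psi,1)^T$ and $\mu_0=\bar S\psi$. The equations

$$
\psi=\phi_x+(\mu_0+iw)\phi,\qquad z\phi=\psi_x+(\mu_0-iw)\psi-2\alpha S
$$

determine $\phi,\psi=O(k^{-2})$ recursively.

The matrix $\mathbf Y=(Y_+,Y_0,Y_-)$ has determinant $2k+O(1)$, so we may define $\omega$ by $\mathbf Y_t+\mathbf Y\omega=V\mathbf Y$. For $i\ne j$, compatibility gives $\partial_x\omega_{ij}=(\mu_i-\mu_j)\omega_{ij}$. Since $\mu_i-\mu_j=(i-j)k+O(1)$, the series $\omega_{ij}$ can have no leading term. Thus $\omega$ is diagonal, and

$$
Y_{j,t}+\omega_jY_j=VY_j,\qquad \partial_t\mu_j=\partial_x\omega_j. \tag{8}
$$

### 3.2 Conserved quantities and proof of Theorem 1

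From (1), $\frac{d}{dt}\int|S|^2=-2\alpha\int L_x|S|^2$ and $\frac d{dt}\int L^2=-4\int L_x|S|^2$. Hence $\int(|S|^2-\frac\alpha2L^2)$ is conserved. This settles $m=0$.

For $m\ge1$, Eq. (8) shows that $I_m=(-1)^m\alpha^{-1}\operatorname{Re}\int\rho_{2m+1}$ is conserved. Give $S,\bar S,L,\beta$ and $\partial_x$ weight one. By (7), $\rho_{2m+1}$ has weight $2m+2$, and its terms linear in $q$ are exact derivatives.

At β = 0, the linear parts of $\rho$ and $\tau$ are $-i\alpha(2k+\partial_x)^{-1}L_x$ and $k(k+\partial_x)^{-1}\bar S$. The quadratic part of $\int\rho$ is therefore

$$
\alpha\int S\,(k+\partial_x)^{-1}\bar S-2\alpha^2k\int L\,(4k^2-\partial_x^2)^{-1}L .
$$

Consequently,

$$
I_m=\|\partial_x^mS\|_0^2+2^{-2m-1}|\alpha|\,\|\partial_x^mL\|_0^2+\mathcal R_m .
$$

The remainder $\mathcal R_m$ is a sum of integrals of monomials of degree $r\ge2$ containing $n\le2m-1$ derivatives, with $n+r\le2m+2$.

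Integrate by parts until no factor carries more than $m$ derivatives. The Gagliardo–Nirenberg inequality bounds each term by $C\|q\|_0^{r-\theta}\|q\|_m^\theta$, where $\theta=(n+r/2-1)/m<2$. By Young's inequality,

$$
|\mathcal R_m|\le\epsilon\|q\|_m^2+C(\epsilon,\|q\|_0)\|q\|_0^2 .
$$

This gives the stated bound throughout the lifespan. The case $m=3$ shows that the lifespan is $\mathbb R$. ∎

## 4 Stability of bright solitons for α < 0

**Theorem 2.** *Let α < 0, let $\mathbf k$ be nonresonant, let $Q\in\mathcal M_{\mathbf k}$, and let $m\ge0$ be an integer. There are $\varepsilon_0,C>0$ such that, for every $q_0\in H^\infty$ with $\|q_0-Q\|_m\le\varepsilon_0$,*

$$
\sup_{t\in\mathbb R}\ \inf_{Q'\in\mathcal M_{\mathbf k}}\|q(t)-Q'\|_m\le C\|q_0-Q\|_m .
$$

### 4.1 The soliton family

For $\sigma\in(\mathbb{CP}^1)^N$, start from $Q_0=0$ and $G_0=I$, and define

$$
[v_j]=[G_{j-1}(z_j)(\sigma_je_+(k_j)+e_0)],
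$$

$$
Q_j=Q_{j-1}+F(z_j,v_j),\qquad G_j(z)=G(z;z_j,v_j)\,G_{j-1}(z).
$$

These are smooth functions of $(\mathbf k,\sigma)$. The $j$-soliton profiles are obtained by inserting $\sigma_i=e^{k_i(x-x_i)+i\vartheta_i}$. By compactness, $G_{j-1}(z_j)$ and its inverse are bounded uniformly in the positions $x_i$ and phases $\vartheta_i$.

Suppose that every $\sigma_i\in\{0,\infty\}$. By induction, each $v_j$ is an eigenvector of $U$ at $q=0$, and $Q_j=0$. It follows that

$$
|\partial_x^nQ_j|\le C\sum_i e^{-\operatorname{Re}k_i|x-x_i|}.
$$

For the same reason, replacing $\mathbf k$ by a nearby $\mathbf k'$, with $x_i,\vartheta_i$ fixed, changes $\partial_x^nQ_j$ by at most $C|\mathbf k-\mathbf k'|\sum_ie^{-c|x-x_i|}$. Thus the soliton families are bounded in $H^m$, and

$$
\sup_{Q'\in\mathcal M_{\mathbf k'}}\operatorname{dist}_{H^m}(Q',\mathcal M_{\mathbf k})\le C|\mathbf k-\mathbf k'|. \tag{9}
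$$

### 4.2 Adding a soliton

**Lemma 4.** *Let $Q_{j-1}\in\mathcal M_{(k_1,\dots,k_{j-1})}$, and let $\varepsilon=\|q-Q_{j-1}\|_m$ be small. Let $y$ solve the $x$-equation for $(q,k_j)$ with $(\kappa_-,\kappa_+)=(0,\operatorname{Re}k_j)$. Then $q+F(z_j,y)$ lies within $C\varepsilon$ of $\mathcal M_{(k_1,\dots,k_j)}$ in $H^m$. The constants are uniform in $Q_{j-1}$ and $y$, and locally uniform in $\mathbf k$.*

*Proof.* Write $y=G_{j-1}(z_j)Pu$. By Lemma 1, $u_x=(D+E)u$ with $|E|\le C|q-Q_{j-1}|$. Lemma 2 therefore applies on the whole line, and $u=(I+W)v$.

The exponents force $v_-=0$ and $v_+v_0\ne0$. Choose $x_j$ with $|v_+(x_j)|=|v_0(x_j)|$. Then

$$
v_+/v_0=\sigma_je^{r},\qquad \sigma_j=e^{k_j(x-x_j)+i\vartheta_j},\qquad |r|\le C\varepsilon|x-x_j|^{1/2}.
$$

Hence

$$
\operatorname{dist}([u],[\sigma_j:1:0])\le C|W|+C|r|\,e^{|r|-\operatorname{Re}k_j|x-x_j|}.
$$

The right side is $O(\varepsilon)$ in $L^2$. So is $\operatorname{dist}([y],[v_j])$, because $G_{j-1}(z_j)^{\pm1}$ is bounded. Lemma 3(b) completes the proof. ∎

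### 4.3 Removing a soliton

**Lemma 5.** *Fix a profile $Q_j$, and let $Q_{j-1}$ be its predecessor in Sect. 4.1. Let $q\in H^\infty$, with $\varepsilon=\|q-Q_j\|_m$ small. Then $q=q^-+F(z_j',y)$, where $q^-\in H^\infty$,*

$$
|k_j'-k_j|+\|q^--Q_{j-1}\|_m\le C\varepsilon,
$$

*and $y$ solves the $x$-equation for $(q^-,k_j')$ with exponents $(0,\operatorname{Re}k_j')$.*

*Proof.* Since $|f|\asymp|y|^2$, we have $|y^\flat|\asymp1/|y|$. The operation ♭ therefore reverses the signs of both exponents. In particular, the equation for $(Q_j,\bar k_j)$ has a solution with exponents $(0,-\operatorname{Re}k_j)$ that transforms $Q_j$ into $Q_{j-1}$. We show that this solution persists.

Fix $X$ so large that Lemma 2 applies to $E\mathbf 1_{|x|>X}$ for all $(q,l)$ near $(Q_j,\bar k_j)$. Let $Y=P(l)(I+W)v$ be the solution for $(q,l)$ with $v(X)=(0,0,1)^T$. Up to a factor, it is the only solution with $\kappa_+=-\operatorname{Re}l$.

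The vector $v(-X)$ is holomorphic in $l$ and Lipschitz in $q\in L^2$. We have $\kappa_-(Y)=0$ exactly when $v_-(-X)=0\ne v_0(-X)$. This holds at $(Q_j,\bar k_j)$.

We claim that the zero is simple in $l$. For $q=Q_j$, the function $d$ is bounded in $L^1$, so

$$
|v_-(-X)|\asymp\frac{\lim_{x\to-\infty}|e^{lx}Y|}{\lim_{x\to+\infty}|e^{lx}Y|}.
$$

For $l\neq\bar k_j$, the vector $e^{lx}Y$ is a constant multiple of $G_j(l^2+\nu^2)e_-(l)$. At $x=-\infty$, all $[v_i]=[e_0]$, and each factor of $G_j$ fixes $e_-(l)$. At $x=+\infty$, all $[v_i]=[e_+(k_i)]$, and the $i$th factor multiplies $e_-(l)$ by $1-h=(l+k_i)/(l-\bar k_i)$. Thus

$$
|v_-(-X)|\asymp\prod_{i\le j}\Big|\frac{l-\bar k_i}{l+k_i}\Big|\asymp|l-\bar k_j|,
$$

which proves the claim.

By Rouché's theorem, for the perturbed $q$ there is a zero $l$ with $|l-\bar k_j|\le C\varepsilon$. By continuity, $v_0(-X)\ne0$ there. The class $[P^{-1}Y]$ differs from its unperturbed value by $O(\varepsilon)$ in $L^2$, as we check on three intervals.

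- On $x\ge X$ it equals $[(I+W)(0,0,1)^T]$, and $W$ is Lipschitz in $(q,l)$ with values in $H^1$.
- On $[-X,X]$ the bound follows from Gronwall's inequality.
- On $x\le-X$ it equals $[(I+W)(v_+/v_0,1,0)^T]$. Here
$$
\frac{v_+}{v_0}(x)=\frac{v_+}{v_0}(-X)\exp\Big(l(x+X)+\int_{-X}^x(d_+-d_0)\Big),
$$
which is Lipschitz in $(q,l)$ with values in $L^2(-\infty,-X)$.

Set $q^-=q+F(l^2+\nu^2,Y)$, $y=Y^\flat$ and $k_j'=\bar l$. The assertions follow from Lemmas 1(c) and 3. ∎

### 4.4 Proof of Theorem 2

Let $\varepsilon=\|q_0-Q\|_m$, and apply Lemma 5 for $j=N,\dots,1$. We obtain $\mathbf k'$ with $|\mathbf k'-\mathbf k|\le C\varepsilon$, and a datum $q^{(0)}_0\in H^\infty$ with $\|q_0^{(0)}\|_m\le C\varepsilon$. The datum $q_0$ is recovered from it by $N$ transformations with exponents $(0,\operatorname{Re}k_j')$.

By Theorem 1, $\|q^{(0)}(t)\|_m\le C\varepsilon$ for all $t$. Extend the $N$ eigenfunctions successively in time by (2). By Lemmas 1 and 3(a), this produces global $H^\infty$-solutions $q^{(1)},\dots,q^{(N)}$, and the exponents do not change. By uniqueness, $q^{(N)}=q$.

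At each fixed time, $N$ applications of Lemma 4 place $q(t)$ within $C\varepsilon$ of $\mathcal M_{\mathbf k'}$, with $C$ independent of $t$. Equation (9) finishes the proof. ∎

## 5 Blow-up solution for α > 0

For α > 0, condition (5) can be met. Take $q=0$, $k=a+ib$ with $a,b>0$, and

$$
\phi=e^{ik^2t}\frac{\sinh kx}{k},\qquad \psi=\phi_x-i\nu\phi,\qquad \chi=(2\alpha)^{-1/2}.
$$

Lemma 1 gives the solution

$$
S=-\frac{4iab\,\phi}{\sqrt{2\alpha}\,\Delta},\qquad L=\frac2\alpha\operatorname{Im}\frac{\Delta_x}{\Delta},\qquad \Delta=|\psi|^2-\bar z|\phi|^2-1. \tag{10}
$$

The function $\phi$ vanishes only at $x=0$, where $\Delta=e^{-4abt}-1$. So the origin is the only zero of $\Delta$, and (10) is a Schwartz function of $x$ for each $t<0$.

Near the origin, $\Delta=2iab(x^2+2it)+O(|x|^3+|t|x^2+t^2)$. Hence, as $t\uparrow0$,

$$
|t|^{1/2}(S,L)(|t|^{1/2}\xi,t)\longrightarrow\Big(-\sqrt{\frac2\alpha}\,\frac{\xi}{\xi^2-2i},\ \frac{8\xi}{\alpha(\xi^4+4)}\Big).
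$$

Both components blow up, with a self-similar profile that does not depend on $k$ or β. For α = 1, Eq. (10) is the case $\gamma_2=-\gamma_1$ of the resonant V–Y solution ($k_2=-k_1$) of [5], where this singularity is not noted.

## 6 Instability of bright solitons, dark solitons and breathers for α > 0

**Theorem 3.** *Let α > 0 and $\varepsilon>0$.*

*(a) Let $q_0\in H^\infty$ and $s\ge0$. There is a Schwartz datum $q_0'$ with $\|q_0'-q_0\|_s<\varepsilon$ whose solution has a finite forward lifespan $T_*$. If $s<1/2$, one can also require $T_*<\varepsilon$.*

*(b) Let $q$ be a smooth solution on $\mathbb R\times[0,\infty)$, bounded together with each derivative, and let $m\ge0$. There is a smooth solution $q'$ on some strip $\mathbb R\times[0,T_*)$, $T_*<\infty$, with $\|q'(0)-q(0)\|_{C^m(\mathbb R)}<\varepsilon$. It is bounded with all derivatives on each smaller strip, but $|S'|+|S'_x|+|L'|$ is unbounded as $t\uparrow T_*$.*

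Part (a) applies to every nonsingular $N$-bright soliton and to $q=0$. Part (b) applies to plane waves and to the fundamental dark, grey and anti-dark solitons of [5]. It also applies to any multi-dark soliton or breather with bounded derivatives.

### 6.1 Choice of the eigenfunction

Let $k=a+ib$ with $b$ large, and put $a=b^{-p}$ and $T=1/(ab)=b^{p-1}$. In (b), take $p>m$ and $x_0=0$. In (a), take $p>2s$, with $p<1$ if $s<1/2$.

In (a) we may assume, by density, that $q_0$ is supported in some interval $[-X,X]$. If $s<1/2$, its solution $q$ exists on $[0,T]$ for large $b$. If $s\ge1/2$, we may assume that $q$ exists for all $t\ge0$, since otherwise we are done. Choose $x_0\ge X+1/a$ so large that the finitely many derivatives of $q$ used below are at most 1 on $\{x_0\}\times[0,T]$.

In both cases, those derivatives are bounded independently of $b$ on

$$
\Gamma=(\mathbb R\times\{0\})\cup(\{x_0\}\times[0,T]).
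$$

Let $y$ solve (2) with

$$
y(x_0,T)=(0,1,(2\alpha)^{-1/2})^T,
$$

so that $f(x_0,T)=0$. We show that $F(z,y)$ is nevertheless regular and small at $t=0$.

### 6.2 Asymptotic analysis

Truncate the series of Sect. 3.1 so that their $x$- and $t$-equations hold on Γ up to $O(b^{-M})$, with $M$ large in terms of $p$. For $j=\pm1,0$, let $Y=Y_{-j}(\bar k)$ be the truncated vector, which has parameter $\bar z$. Define

$$
n_j=\frac{|B(y,Y)|}{|\Delta(Y)|^{1/2}}.
$$

On Γ we have

$$
\begin{aligned}
j=\pm1:&\quad Y=(1,\,-j\bar k+O(1),\,O(1))^T,&&\Delta(Y)=2b^2+O(b),\\
j=0:&\quad Y=(O(b^{-2}),\,O(b^{-2}),\,1)^T,&&\Delta(Y)=-2\alpha+O(b^{-2}).
\end{aligned}
$$

Put $\hat y=(b\phi,\psi,\chi)$ and $n=(n_+,n_0,n_-)$. Up to errors $O(|\hat y|/b)$, we get $n_\pm=|\psi\pm k\phi|/\sqrt2$ and $n_0=\sqrt{2\alpha}\,|\chi|$. Therefore

$$
|n|\asymp|\hat y|,\qquad \Delta(y)=n_+^2+n_-^2-n_0^2+O(|n|^2/b). \tag{11}
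$$

Now differentiate $B(y,Y)$ and $\Delta(Y)$ using (3). For $B(y,Y)$, the factor $\tilde z-\bar z$ in (3) is zero. The terms containing $\mu$ and $\omega$ cancel in the quotient $n_j$. Write $Y=(Y^1,Y^2,Y^3)^T$. Apart from truncation errors, we have almost everywhere

$$
\partial_xn_j=\operatorname{Re}\Big[\frac{2iab\,Y^1\overline{Y^2}}{\Delta(Y)}\Big]n_j,\qquad
\partial_tn_j=-2ab\operatorname{Re}\Big[1+\frac{2\alpha(Y^3-\bar SY^1)\overline{Y^3}}{\Delta(Y)}\Big]n_j .
$$

Inserting the expansions of $Y$ gives

$$
\partial_xn_j=a\big(jn_j+O(|n|/b)\big),\qquad \partial_tn_j=-2ab\big(|j|n_j+O(|n|/b)\big). \tag{12}
$$

At $(x_0,T)$ we have $n=(2^{-1/2},1,2^{-1/2})+O(1/b)$. Integrate (12) back to $t=0$, and then in $\xi=a(x-x_0)$. For $|\xi|\le1$ this yields

$$
n=\big(e^{2+\xi}/\sqrt2,\ 1,\ e^{2-\xi}/\sqrt2\big)+O(1/b).
$$

The ratio $r=(n_0+n_-)/n_+$ is less than $1/2$ at $\xi=1$. By (12), $r_\xi\le-r+C/b$ while $r\le1$, so $r<1/2$ for all $\xi\ge1$. In the same way, $(n_0+n_+)/n_-<1/2$ for $\xi\le-1$. Hence (11) gives

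$$
|\Delta(y)|\ge c|\hat y|^2\quad\text{at }t=0,
$$

with $c>0$ independent of $b$.

### 6.3 Size of the perturbation

Since $f=\Delta/(4iab)$, Eq. (4) has the form $F=a\Phi([\hat y])$. The derivatives of Φ are bounded independently of $b$ on the set $|\Delta|\ge c|\hat y|^2/2$. Also $\hat y_x=b\hat U\hat y$, where $\hat U$ and its $x$-derivatives are bounded independently of $b$. Thus $|\partial_x^jF|\le Cab^j$ at $t=0$. This is the smallness required in (b).

In (a), $q_0=0$ for $|x|\ge X$. There the $n_j$ are exact multiples of $e^{jax}$, and they measure the components of $y$ along the $e_j$. The distance from $[\hat y]$ to the pair of rescaled directions $e_\pm$ is therefore at most $Ce^{-a|x-x_0|}$ for $x\ge X$. For $x\le-X$ it is at most $Ce^{-a|x+X|}$.

In these two regions, $\partial_x^jF/(ab^j)$ is a uniformly smooth function of $[\hat y]$ that vanishes in the directions $e_\pm$. So $F(\cdot,0)$ is a Schwartz function, and $\|\partial_x^jF\|_0\le Ca^{1/2}b^j$. By interpolation,

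$$
\|F(\cdot,0)\|_s\le Cb^{s-p/2}\to0\qquad(b\to\infty).
$$

### 6.4 Formation of the singularity

Fix $b$ large. Since $V$ is bounded on $\mathbb R\times[0,T]$, the function $\inf_x|f|/|y|^2$ is continuous in $t$. It is positive at $0$ and zero at $T$. Let $T_*\in(0,T]$ be its first zero.

For $t<T_*$, the function $q'=q+F(z,y)$ is a solution with bounded derivatives on each smaller strip. In case (a) it is an $H^\infty$-solution, by Lemma 3(a).

Suppose that $S',S'_x,L'$ were bounded on $\mathbb R\times[0,T_*)$. Then $y$ and $y^\flat$ would both satisfy $t$-equations with bounded coefficients. Hence $|y|\,|y^\flat|=|y|^2/|f|$ would stay bounded, contrary to the definition of $T_*$. This proves (b).

In case (a), uniqueness and the Sobolev embedding show that the lifespan is exactly $T_*$. Finally, $T_*\le b^{p-1}\to0$ when $p<1$. ∎

## 7 Conclusion

We have shown that the sign of α governs the dynamics of (1) for every β. For α < 0, smooth Sobolev solutions are global and all nonresonant $N$-bright solitons are orbitally stable. For α > 0, blow-up data are dense, and below $H^{1/2}$ no neighbourhood of any datum has a common existence time. Setting β = 0 gives the same results for both forms of Newell's system.

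We do not claim that blow-up is generic, or that solutions are unique in the non-decaying class of Theorem 3(b). The stability of resonant solitons and of dark solitons for α < 0 is not addressed here.

## Appendix A. Proof of Lemma 1

Write $\langle\tilde y,y\rangle=\tilde\psi\bar\psi-2\alpha\tilde\chi\bar\chi$ and $G\tilde y=y'=(\phi',\psi',\chi')^T$. The definitions give

$$
\tilde\phi\bar\phi=hf+g\bar f,\qquad \langle\tilde y,y\rangle=\tilde zhf+\bar zg\bar f. \tag{A1}
$$

In particular, $|\phi|^2=f+\bar f$ and $\langle y,y\rangle=zf+\bar z\bar f$. Consequently,

$$
(g-h)\bar f=\bar\phi\phi',\qquad (\tilde zh-zg)f=\langle y',y\rangle. \tag{A2}
$$

If $y'=0$ and $\tilde z\ne z$, then $h=g=0$, and so $\tilde y=0$. Thus $G$ is invertible.

*The $x$-equation.* Put $p=\phi\bar\psi/f$ and $r=\phi\bar\chi/f$, so that $S'=S-r$ and $iw'=iw+p-\bar p$. By (A2),

$$
\tilde z\tilde\phi-zg\phi=\tilde z\phi'+p\psi'-2\alpha r\chi'. \tag{A3}
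$$

By (3), $h_x=\phi'\bar\psi/f$ and $g_x=\bar\phi\psi'/\bar f$. Hence

$$
\begin{aligned}
\phi'_x&=-iw\phi'+\psi'+(g-h)\psi-p\phi'=-iw'\phi'+\psi',\\
\psi'_x&=\tilde z\tilde\phi-zg\phi+(iw-\bar p)\psi'+2\alpha S\chi'=\tilde z\phi'+iw'\psi'+2\alpha S'\chi',\\
\chi'_x&=(\bar S-\bar r)\psi'=\bar S'\psi'.
\end{aligned}
$$

*The $t$-equation.* From $r_x=-(iw+p)r+\psi\bar\chi/f+pS$ we obtain

$$
R':=S'_x+iw'S'=R+\psi(\bar\chi-S\bar\phi)/\bar f.
$$

By (A2), $\tilde\chi-h\chi-\bar S\phi'=\chi'-\bar S'\phi'$. Equation (3) then gives

$$
h_t=i(\tilde z-z)h+\frac{2i\alpha(\chi'-\bar S'\phi')\bar\chi}{f},\qquad g_t=i(\tilde z-z)g-\frac{2i\alpha(\bar\chi-S\bar\phi)\chi'}{\bar f}.
$$

It follows that $\phi'_t=i\tilde k^2\phi'+2i\alpha S'(\chi'-\bar S'\phi')$ and $\psi'_t=i\tilde k^2\psi'+2i\alpha R'\chi'$. For the last component,

$$
\chi'_t=i\bar S(\tilde z\tilde\phi-zg\phi)-i\bar R\psi'+2i\alpha|S|^2\chi'-g_t\chi .
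$$

Insert (A3) and the identity $(\tilde z-z)g=\langle y',y\rangle/f+\tilde z\bar\phi\phi'/\bar f$, which follows from (A2). The result is

$$
\chi'_t=i\tilde z\bar S'\phi'-i\bar R'\psi'+2i\alpha|S'|^2\chi'.
$$

Thus (2) for $q'$ has a fundamental matrix of solutions. It is therefore compatible, and $q'$ solves (1). This proves (a).

*Proof of (b).* Let $h_i,g_i$ correspond to $y_i$. By (A1),

$$
\begin{aligned}
\langle y_1',y_2'\rangle-\langle y_1,y_2\rangle&=-z_1h_1\bar g_2f-\bar z_2g_1\bar h_2\bar f,\\
\phi_1'\bar\phi_2'-\phi_1\bar\phi_2&=-h_1\bar g_2f-g_1\bar h_2\bar f.
\end{aligned}
$$

So $B$ changes by $-(z_1-\bar z_2)h_1\bar g_2f$, as claimed.

*Proof of (c).* As $\tilde z\to\bar z$, the vector $(\tilde z-\bar z)y'$ tends to $-B(\tilde y,y)\,y^\flat$. By (3), $B(\tilde y,y)$ is constant in this limit. It is nonzero if we take $\tilde y=y$ at one point. Hence $y^\flat$ solves (2) for $q'$ at $\bar z$.

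Finally, $\Delta(y^\flat)=\overline{\Delta(y)}/|f|^2$. Therefore $\Omega(y^\flat,y^\flat)=1/f$ and $F(\bar z,y^\flat)=-F(z,y)$. ∎

## Appendix B. Local existence and uniqueness

We remove the derivative loss in (1) by a normal form correction, in the spirit of [19]. Let $J=(1-\epsilon^2\partial_x^2)^{-1}$ with $\epsilon\ge0$. Suppose that $v=(\sigma,\ell)$, with $\ell$ real, satisfies

$$
\sigma_t=i\sigma_{xx}-\alpha J(AJ\ell_x)+r_1,\qquad \ell_t=4J\operatorname{Re}(\bar AJ\sigma_x)+r_2, \tag{B1}
$$

where $A,A_x,A_{xx},A_t$ are bounded.

Let $K=\partial_x(\partial_x^2-\Lambda^2)^{-1}$. On $L^2$ we have $\|K\|\le1/(2\Lambda)$, and the operators $K\partial_x$ and $K\partial_x^2-\partial_x$ are bounded. Define

$$
\tilde\sigma=\sigma+i\alpha J(AKJ\ell),\qquad \tilde\ell=\ell-4J\operatorname{Im}(\bar AKJ\sigma).
$$

For large Λ we have $\frac12\|v\|_0\le\|\tilde v\|_0\le2\|v\|_0$. The terms containing $\ell_x$ and $\sigma_x$ cancel in $\tilde\sigma_t-i\tilde\sigma_{xx}$ and in $\tilde\ell_t$. What remains is $O(\|v\|_0+\|r\|_0)$ in $L^2$. Therefore, uniformly in $\epsilon$,

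$$
\|v(t)\|_0\le4\|v(0)\|_0+C\Big|\int_0^t(\|v\|_0+\|r\|_0)\,dt'\Big|. \tag{B2}
$$

*Uniqueness.* The difference of two $H^\infty$-solutions satisfies (B1) with $\epsilon=0$, with $A$ the mean of the two short waves, and with $\|r\|_0\le C\|v\|_0$. Gronwall's inequality applied to (B2) gives uniqueness.

*Existence.* Write (1) as $q_t=(iS_{xx},0)+\mathcal N(q)$, and replace $\mathcal N(q)$ by $J\mathcal N(Jq)$ with $\epsilon>0$. This nonlinearity is locally Lipschitz on each $H^m$, $m\ge1$, so the regularized problem is locally solvable.

For $n\le m$, the function $v=\partial_x^nq$ satisfies (B1) with $A=JS$. The Moser product estimates give $\|r\|_0\le C_m(\|q\|_2)\|q\|_m$, and the required bounds on $A$ depend only on $\|q\|_3$. Use the equivalent norm $\|q\|_m=\sum_{n\le m}\|\partial_x^nq\|_0$. Then (B2) gives

$$
\|q(t)\|_m\le4e^{C_m|t|}\|q_0\|_m\qquad\text{as long as }\ \|q(t)\|_3\le8\|q_0\|_3 .
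$$

The case $m=3$ closes this condition on a time interval that depends only on an upper bound for $\|q_0\|_3$. On that interval all norms are bounded uniformly in $\epsilon$. The Arzelà–Ascoli theorem yields an $H^\infty$-solution as $\epsilon\to0$. Since the existence time depends only on the $H^3$ norm, that norm tends to infinity at a finite endpoint of the lifespan. ∎
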